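\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newcommand{\mz}{Marcinkiewicz-Zygmund}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bB}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Marcinkiewicz-Zygmund Inequalities on Convex Domains]{Marcinkiewicz-Zygmund Inequalities for Polynomials in Bergman Spaces of Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every bounded convex domain in $\bC^d$, the sampling sets of the Bergman space $A^p_\alpha$, $0<p<\infty$, $\alpha>-1$, are exactly the weak limits of \mz\ families for polynomials. No regularity of the boundary is assumed. We also determine the convex domains on which such a family is obtained by truncating a sampling set. They include the unit ball of every norm on $\bC^d$, but not all polytopes. This extends a theorem of Gr\"ochenig and Ortega-Cerd\`a for the disk and confirms their expectation for the Euclidean ball.
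\end{abstract}

\maketitle

\section{Introduction}

A \mz\ inequality compares the norm of a polynomial with a finite weighted sum of its values, uniformly in the degree. When the polynomials are dense in a space of analytic functions, one would like to pass from these inequalities to sampling in the whole space, and back. We do this for the Bergman spaces of convex domains.

Let $\Omega\subseteq\bC^d$ be a bounded convex domain with $0\in\Omega$, and let $\delta(z)=\dist(z,\partial\Omega)$. Fix $0<p<\infty$ and $\alpha>-1$, and put $dm=\delta^\alpha dz$, where $dz$ is Lebesgue measure. The Bergman space $A^p_\alpha$ consists of the holomorphic functions on $\Omega$ with $\|f\|_p^p=\int_\Omega|f|^p\,dm<\infty$. Let $\cP_n$ be the space of holomorphic polynomials of total degree at most $n$, and let $k$ and $k_n$ be the reproducing kernels of $A^2_\alpha$ and of $\cP_n\subseteq A^2_\alpha$. A set $\Lambda\subseteq\Omega$ is a \emph{sampling set} with bounds $A,B>0$ if
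\[
A\|f\|_p^p\le\sum_{\lambda\in\Lambda}\frac{|f(\lambda)|^p}{k(\lambda,\lambda)}\le B\|f\|_p^p\qquad\text{for all }f\in A^p_\alpha .
\]
Finite sets $\Lambda_n\subseteq\Omega$ form a \emph{\mz\ family} with bounds $A,B$ if, for all large $n$,
\[
A\|P\|_p^p\le\sum_{\lambda\in\Lambda_n}\frac{|P(\lambda)|^p}{k_n(\lambda,\lambda)}\le B\|P\|_p^p\qquad\text{for all }P\in\cP_n .
\]
By Proposition~\ref{kernel} below, these weights normalize the point evaluations for every $p$.

Gr\"ochenig and Ortega-Cerd\`a \cite[Thm.~1.1]{GO} treated the unit disk with $p=2$ and $\alpha=0$. They proved that the parts of a sampling set in the disks $|z|<1-\gamma/n$ form a \mz\ family when $\gamma$ is small, and that weak limits of \mz\ families are sampling. They indicated extensions to other exponents and weights, and stated that they expect a version for the unit ball. Their paper \cite{GOF} deals with the Fock space in one variable.

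On a general convex domain, truncation has to be replaced by thinning. Let $V=V_{\overline\Omega}$ be the Siciak extremal function (see Section~\ref{sec:basic}), and put
\[
D_n=\{V<1/n\},\qquad E_n(z)=\{v\in\bC^d: z+\tau v\in D_n\text{ for all }\tau\in\bC,\ |\tau|\le1\}.
\]
For $z\in\Omega$ the set $E_n(z)$ is the open unit ball of a norm $\|\cdot\|_{n,z}$. Set
\[
\rho_n(z,w)=\max\big(\|z-w\|_{n,z},\|z-w\|_{n,w}\big).
\]
An \emph{$(\epsilon,n)$-net} of a set $Z\subseteq\Omega$ is a maximal subset of $Z$ in which any two distinct points satisfy $\rho_n\ge\epsilon$. Our main result is the following.

\begin{tm}\label{main}
Let $\Omega\subseteq\bC^d$ be an arbitrary bounded convex domain, $0<p<\infty$, and $\alpha>-1$.

(i) Let $\Lambda$ be a sampling set with bounds $A,B$, and let $0<\epsilon\le c(A/B)^{1/p}$, where $c=c(\Omega,p,\alpha)>0$. If $\Lambda_n$ is any $(\epsilon,n)$-net of $\Lambda$, then $(\Lambda_n)$ is a \mz\ family. Moreover, $\Lambda$ is the union of an increasing \mz\ family.

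(ii) Every weak limit of a subsequence of a \mz\ family is a sampling set.
\end{tm}

Weak limits are defined in Section~\ref{sec:limit}. The theorem shows that a set is sampling if and only if it is the weak limit of a \mz\ family. The next result identifies the domains on which the construction of \cite{GO} works without change.

\begin{tm}\label{dilate}
The following conditions are equivalent.

(a) Bernstein's inequality $\sup_\Omega|\nabla P|\le Cn\sup_\Omega|P|$ holds for all $n$ and all $P\in\cP_n$.

(b) There is $c>0$ such that, for every sampling set $\Lambda$ with bounds $A,B$ and every $0<\gamma\le c(A/B)^{1/(1+\alpha)}$, the sets $\Lambda\cap(1-\frac\gamma n)\Omega$ form a \mz\ family.

(c) For some $\gamma>0$ there is a \mz\ family with $\Lambda_n\subseteq(1-\frac\gamma n)\Omega$.
\end{tm}

If $\Omega$ is the unit ball of a norm on $\bC^d$, then $|P|\le e\sup_\Omega|P|$ on $(1+\frac1n)\Omega$, and Cauchy's estimate gives (a). Thus the theorem of \cite{GO} holds for the Euclidean ball, the polydisk, and all bounded symmetric domains in their circular realization. Inscribed balls show that (a) also holds for every convex domain with $C^2$ boundary, of finite or infinite type.

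The principle behind \cite{GO} is to sample in the \emph{bulk}, where $k_n(z,z)$ is comparable to $k(z,z)$. Its range of validity can be described as well. We write $|F|$ for the Lebesgue measure of a set $F$.

\begin{tm}\label{bulk}
Let $\Omega_{n,\theta}=\{z\in\Omega:k_n(z,z)\ge\theta k(z,z)\}$. The following conditions are equivalent.

(a) There is $c>0$ with $|\Omega\cap(z+E_n(z))|\ge c|E_n(z)|$ for all $n$ and all $z\in\Omega$.

(b) For every sampling set $\Lambda$ and all small $\theta>0$, the sets $\Lambda\cap\Omega_{n,\theta}$ form a \mz\ family.

(c) For some $\theta>0$ there is a \mz\ family with $\Lambda_n\subseteq\Omega_{n,\theta}$.
\end{tm}

These conditions hold for all planar convex domains, but they fail for a polytope in $\bC^2$. On that polytope every \mz\ family must use points outside the bulk, so the thinning in Theorem~\ref{main} cannot be replaced by either kind of truncation.

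No formula for $k_n$ is available in this generality. The proofs rest on two estimates that hold on every bounded convex domain:
\[
k_n(z,z)\asymp\frac1{m(\Omega\cap(z+E_n(z)))},\qquad
\int_\Omega\ \sup_{z+cE_n(z)}|P|^p\,dm(z)\lesssim\|P\|_p^p\quad(P\in\cP_n).
\]

Several ingredients have predecessors. For the full Bergman space of a convex domain, estimates of the kernel are due to Nikolov and Pflug \cite{NP}, and Carleson measures are studied in \cite{LLW,LLoW} and the references there. We include short proofs of what we need. Moving the mass of a sampling measure by a small amount is a familiar argument in Bergman spaces \cite{Lue}. For real convex bodies and the uniform norm, Dai and Prymak \cite{DP} obtained optimal meshes from nets in Dubiner's metric and from fast decreasing polynomials. Our $\rho_n$ and our peak polynomials play the corresponding roles. Affine contractions are a standard tool for Christoffel functions of real convex bodies \cite{DiP}, and sampling on such bodies is studied in \cite{AMO,Hu}. Finally, for $p=2$ the mere existence of a \mz\ family inside a sampling set can be extracted from the work of Freeman and Speegle \cite{FS}, which relies on the solution of the Kadison-Singer problem. That argument does not say which points to take, and it does not give increasing families.

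Section~2 contains the estimates for polynomials and kernels. Theorem~\ref{main} is proved in Section~3. Section~4 contains the proofs of Theorems~\ref{dilate} and~\ref{bulk}, and the polytope.

The constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $\Omega,p,\alpha$, unless we indicate otherwise. They never depend on the degree or on the points involved.

\section{Polynomials on convex domains}

\subsection{Basic facts}\label{sec:basic}
Write $\bB_R=\{\zeta\in\bC^d:|\zeta|<R\}$. After a dilation we may assume that $\bB_{r_0}\subseteq\Omega\subseteq\bB_1$.

For a compact set $K$, the extremal function $V_K$ is the supremum of all plurisubharmonic functions $\psi$ with $\psi\le\log^+|\zeta|+O(1)$ and $\psi\le0$ on $K$. We call these functions competitors. In particular,
\begin{equation}\label{BW}
|P|\le e^{nV}\sup_\Omega|P|\qquad(P\in\cP_n),
\end{equation}
and $\log^+|\zeta|\le V(\zeta)\le\log^+(|\zeta|/r_0)$. We use two classical theorems \cite[Section~5.1]{Kl}. The first says that $V_K$ is the supremum of the functions $n^{-1}\log|P|$ with $n\ge1$, $P\in\cP_n$ and $|P|\le1$ on $K$. The second is the product formula $V_{K\times L}(a,b)=\max(V_K(a),V_L(b))$.

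\begin{lemma}\label{green}
(i) $V$ is continuous and plurisubharmonic, and its sublevel sets are convex.

(ii) If $\psi\le M$ is plurisubharmonic on $\bB_4$, $M>0$, and $\psi\le0$ on $\overline\Omega$, then $\psi\le MV$ on $\bB_4$.

(iii) $\frac15\dist(\zeta,\Omega)\le V(\zeta)\lesssim\dist(\zeta,\Omega)^{1/2}$ for $\zeta\in\bB_4$.

(iv) $V(z+s(\zeta-z))\lesssim s^{1/2}V(\zeta)$ for $z\in\Omega$, $\zeta\in\bB_4$ and $0<s\le1$.
\end{lemma}

\begin{proof}
If $\psi$ is a competitor for $\overline\Omega$ and $0\le s\le1$, then $\psi((1-s)a+sb)$ is a competitor for $\overline\Omega\times\overline\Omega$. Hence $V((1-s)a+sb)\le\max(V(a),V(b))$.

Restricting competitors to a complex line gives
\begin{equation}\label{segment}
V(z+\tau(b-z))\le V_{[0,1]}(\tau)\le2|\tau|^{1/2}\qquad(z,b\in\overline\Omega,\ \tau\in\bC).
\end{equation}
Take $|b|=r_0$. The point $z+\tau b$ is the midpoint of $z+\tau(b-z)$ and $z-\tau(-b-z)$. Thus $V(z+w)\le C|w|^{1/2}$ for all $z\in\overline\Omega$ and $w\in\bC^d$, which is the upper bound in (iii). It also shows that $\psi(\cdot+w)-C|w|^{1/2}$ is a competitor whenever $\psi$ is. So $V$ is H\"older continuous, and (i) follows.

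For (ii), note that $\max(\psi/M,\log|\zeta|)$, extended by $\log|\zeta|$ outside $\bB_4$, is a competitor. The lower bound in (iii) follows by applying (ii) to the signed distance from a supporting hyperplane of $\Omega$. For (iv), apply (ii) to $\zeta\mapsto V(z+s(\zeta-z))$, which vanishes on $\overline\Omega$ and is at most $Cs^{1/2}$ on $\bB_4$.
\end{proof}

Thus $D_n$ is a convex domain containing $\overline\Omega$, and
\begin{equation}\label{sizes}
D_n\subseteq\bB_3\cap(\Omega+\bB_{5/n}),\qquad\bB_{c/n^2}\subseteq E_n(z)\subseteq\bB_3\qquad(z\in\Omega).
\end{equation}
To treat polynomials and the full space together, we allow $n=\infty$. We put $D_\infty=\Omega$ and $k_\infty=k$, and define $E_\infty$, $\|\cdot\|_{\infty,z}$ and $\rho_\infty$ as before. We write $X_n=\cP_n$ and $X_\infty=A^p_\alpha$. The sets $E_n(z)$ decrease with $n$, and $\delta(z)$ is the inradius of $E_\infty(z)$. For $z\in\Omega$ and $n\le\infty$ let
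\begin{gather*}
S_n(z,t)=\Omega\cap(z+tE_n(z)),\qquad S_n(z)=S_n(z,1),\\
m_n(z)=m(S_n(z)),\qquad H_n(z)=\sup_{S_n(z)}\delta .
\end{gather*}

By convexity, $E_n((1-s)y+sz)\supseteq(1-s)E_n(y)+sE_n(z)$ for $y,z\in D_n$. The same inclusion holds for $S_n$ on $\Omega$. Since $\delta$ is concave, $H_n$ is concave. By the Brunn-Minkowski inequality, so is $|S_n(\cdot)|^{1/2d}$.

For $z,w\in\Omega$ and $t=\|w-z\|_{n,z}$ we have
\begin{equation}\label{norms}
E_n(w)\subseteq(1+t)E_n(z),\qquad\text{and}\qquad E_n(w)\supseteq(1-t)E_n(z)\ \text{ if }t<1 .
\end{equation}
The second inclusion is the triangle inequality. For the first, take $t'>t$ and write $z=(w+t'y)/(1+t')$ with $y=z-(w-z)/t'\in D_n$. Consequently the norms at $z$ and $w$ differ by a factor of at most $2$ if $t\le1/2$. Also,
\begin{equation}\label{engulf}
S_n(w)\subseteq S_n(z,3t)\qquad\text{for all }t\ge1\text{ and }w\in S_n(z,t).
\end{equation}

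Let $h$ be a bounded positive concave function on an open convex set $S\subseteq\Omega$. For $y\in S$ and $0<s<1$ we have $h\ge sh(y)$ on $(1-s)S+sy$. Therefore
\begin{equation}\label{concave}
\big|\{h<s\sup\nolimits_Sh\}\big|\le2ds|S|,\qquad\frac1{|S|}\int_Sh^\beta\,dz\asymp_\beta(\sup\nolimits_Sh)^\beta\quad(\beta>-1),
\end{equation}
where the second estimate follows from the first. Take $h=\delta$, and use H\"older's inequality with an exponent $q>1$ such that $q\alpha>-1$. With $\eta=1-1/q$ we obtain
\begin{equation}\label{RH}
m(F)\lesssim(|F|/|S|)^\eta\,m(S)\qquad\text{for measurable }F\subseteq S .
\end{equation}
Moreover $m_n(z)\asymp|S_n(z)|H_n(z)^\alpha$.

For $0<t\le t'$, the homothety with center $z$ and ratio $t/t'$ maps $S_n(z,t')$ into $S_n(z,t)$, and it multiplies $\delta$ by at least $t/t'$. By \eqref{concave},
\begin{equation}\label{doubling}
m(S_n(z,t'))\lesssim(t'/t)^\kappa\,m(S_n(z,t)),\qquad\kappa=2d+|\alpha| .
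\end{equation}
In particular, $m_n(w)\asymp m_n(z)$ whenever $\|w-z\|_{n,z}\le1/2$.

\subsection{Peak polynomials}
We use the customary affine normalization of a convex domain at a point. Fix $z\in\Omega$ and $n\le\infty$. The complex linear functionals $\ell$ with $\Re\ell(\zeta-z)<1$ on $D_n$ form a compact set $\mathcal L$. By the separation theorem, $\|v\|_{n,z}=\max_{\ell\in\mathcal L}|\ell(v)|$. Choose $\ell_1,\dots,\ell_d\in\mathcal L$ whose determinant has maximal modulus. By Cramer's rule, every $\ell\in\mathcal L$ is a combination of the $\ell_j$ with coefficients of modulus at most $1$. Hence the coordinates $x_j=\ell_j(\zeta-z)$ satisfy
\begin{equation}\label{coord}
\Re x_j<1\ \text{ on }D_n,\qquad d^{-1/2}|x|\le\|\zeta-z\|_{n,z}\le d^{1/2}|x| .
\end{equation}

We need H\"ormander's estimate in the following form (see \cite[Lemma~4.4.1]{Ho}, and \cite[Thm.~A.1]{Bl} for nonsmooth weights). Let $\varphi$ be plurisubharmonic on a pseudoconvex domain. Let $\chi$ be a smooth function of compact support, and assume that $i\partial\bar\partial\varphi\ge c\,i\partial\bar\partial|x|^2$ near this support. Then $\bar\partial u=\bar\partial\chi$ has a solution with $\int|u|^2e^{-\varphi}dx\le\frac2c\int|\bar\partial\chi|^2e^{-\varphi}dx$.

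\begin{lemma}\label{peak}
There is $M_0\in\bN$ such that for all $n\in\bN$ and $z\in\Omega$ some $Q\in\cP_{M_0n}$ satisfies
\[
Q(z)=1,\qquad|Q(\zeta)|\lesssim(1+\|\zeta-z\|_{n,z})^{-1}\quad(\zeta\in\Omega).
\]
\end{lemma}

\begin{proof}
Write $E=E_n(z)$ and $\|\cdot\|=\|\cdot\|_{n,z}$, and let $dx$ be Lebesgue measure in the coordinates \eqref{coord}.

\textbf{Step 1.} We construct a holomorphic function $F$ on $\bB_5$ with
\begin{equation}\label{F}
F(z)=1,\qquad\int_{D_n}|F|^2dx\lesssim1,\qquad|F|\le e^{Cn}\ \text{ on }\bB_4 .
\end{equation}
By Lemma~\ref{green}(iv) there is a constant $0<\sigma<1/4$ such that $V<1/(2n)$ on $\{|x|<2\sigma\}$. Let $g_j=x_j/(2-x_j)$, so that $|g_j|<1$ on $D_n$, and put $\varphi_0=d\log|g|^2+|g|^2$. Choose a constant $C_1$ with $|\varphi_0|\le C_1-1$ on $D_n\cap\{|x|>\sigma\}$, and define
\[
\varphi=\begin{cases}
\varphi_0&\text{on }\{|x|<2\sigma\},\\
\max\big(\varphi_0,C_1(4nV-3)\big)&\text{on }D_n\cap\{|x|>\sigma\},\\
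C_1(4nV-3)&\text{outside }D_n .
\end{cases}
\]
The maximum equals $\varphi_0$ for $\sigma<|x|<2\sigma$, and it equals $C_1(4nV-3)$ near $\partial D_n$. So $\varphi$ is plurisubharmonic on $\bC^d$. We have $\varphi\le C$ on $D_n$ and $\varphi\le Cn$ on $\bB_5$. On $\{|x|<2\sigma\}$ we have $i\partial\bar\partial\varphi\gtrsim i\partial\bar\partial|x|^2$ and $e^{-\varphi}\asymp|x|^{-2d}$.

Let $\chi(x)$ be a fixed cutoff function, supported in $\{|x|<2\sigma\}$ and equal to $1$ on $\{|x|\le\sigma\}$. Solve $\bar\partial u=\bar\partial\chi$ on $\bB_5$ with $\int|u|^2e^{-\varphi}dx\lesssim1$. The singularity of the weight forces $u(z)=0$. Hence $F=\chi-u$ has the first two properties in \eqref{F}, and $\int_{\bB_5}|F|^2dx\le e^{Cn}$. Since $E\subseteq\bB_3$, we have $d\zeta\lesssim dx$. The submean-value property now gives the third property.

\textbf{Step 2.} We turn the $L^2$ bound into pointwise decay. Put $\zeta_i=z+2^{-i}(\zeta-z)$. If $\zeta\in D_n$ and $i\ge1$, then $\zeta_i+\frac12E\subseteq D_n$, and therefore
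\begin{equation}\label{submean}
|F(\zeta_i)|^2\lesssim\int_{\zeta_i+E/2}|F|^2dx .
\end{equation}
In particular $F$ is bounded by a constant on $\frac12(z+D_n)\supseteq z+\frac12E$. By Schwarz's lemma,
\begin{equation}\label{schwarz}
|F(w)-1|\lesssim\|w-z\|\qquad\text{for }w\in\tfrac12(z+D_n).
\end{equation}
Thus the product
\[
G(\zeta)=\prod_{i\ge1}F(\zeta_i)
\]
is holomorphic on $\bB_4$, and $G(z)=1$.

Let $\zeta\in\Omega$, and let $J$ be the number of indices $i\ge1$ with $2^i\le\|\zeta-z\|$. The sets $\zeta_i+\frac12E$, $1\le i\le J$, are disjoint. So \eqref{submean} gives $\sum_{i\le J}|F(\zeta_i)|^2\le C$. If $J\ge1$, the inequality of the arithmetic and geometric means yields
\[
\prod_{i\le J}|F(\zeta_i)|\le(C/J)^{J/2}\lesssim2^{-J}.
\]
The remaining factors have a bounded product by \eqref{schwarz}, because $\sum_{i>J}\|\zeta_i-z\|<2$. Hence $|G(\zeta)|\lesssim(1+\|\zeta-z\|)^{-1}$ on $\Omega$.

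\textbf{Step 3.} We replace $G$ by a polynomial. The function $\zeta\mapsto\log|F(\zeta_1)|$ is at most $C$ on $\overline\Omega$ and at most $Cn$ on $\bB_4$. By Lemma~\ref{green}(ii) it is at most $C+CnV(\zeta)$. Replacing $\zeta$ by $\zeta_{i-1}$ and using Lemma~\ref{green}(iv), we get
\[
\log|F(\zeta_i)|\le C+Cn2^{-i/2}\qquad(\zeta\in\bB_4,\ i\ge1).
\]
By \eqref{sizes} there is $i_0\lesssim\log(2n)$ with $\|\zeta-z\|<2^{i_0}$ on $\bB_4$. We use the last estimate for $i\le i_0$ and \eqref{schwarz} for $i>i_0$, and obtain $|G|\le e^{Cn}$ on $\bB_4$.

Let $T$ be the Taylor polynomial of $G$ at $0$ of degree $M_0n$. For a large constant $M_0$, Cauchy's estimates give $|G-T|\le e^{-n}$ on $\bB_1$. Since $1+\|\zeta-z\|\lesssim n^2$ on $\Omega$, we may take $Q=T/T(z)$.
\end{proof}

Fix an integer $N$ with $N\min(p,2)>\kappa$.

\begin{cor}\label{peakN}
For all $n\le\infty$ and $z\in\Omega$ there is $Q_{n,z}\in X_n$ with $Q_{n,z}(z)=1$ and
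\[
|Q_{n,z}(\zeta)|\lesssim(1+\|\zeta-z\|_{n,z})^{-N}\qquad(\zeta\in\Omega).
\]
Moreover $|Q_{n,z}|\ge1/2$ on $z+cE_n(z)$, and $\|Q_{n,z}\|_q^q\asymp m_n(z)$ for $q\in\{2,p\}$.
\end{cor}

\begin{proof}
For $n=\infty$ take $\prod_j(1-x_j/2)^{-N}$, and note that $|2-x_j|\ge\max(1,|x_j|)$. For $n<NM_0$ take the constant $1$. In the remaining case let $n'=\lfloor n/(NM_0)\rfloor$. Lemma~\ref{green}(iv) gives $E_{n'}(z)\subseteq CE_n(z)$, so the $N$-th power of the polynomial that Lemma~\ref{peak} provides for $n'$ has the required decay.

In all cases $|Q_{n,z}|\lesssim1$ on $D_n$, by \eqref{BW} if $n<\infty$. Schwarz's lemma gives the lower bound near $z$. The norm estimate follows from \eqref{doubling} by summing over the sets $S_n(z,2^j)$.
\end{proof}

\subsection{The Bergman kernels}
A \emph{generalized polynomial} of degree at most $L$ is a finite product $u=\prod|P_i|^{s_i}$, where the $P_i$ are nonzero polynomials, $s_i>0$, and $\sum s_i\deg P_i\le L$. As in \eqref{BW}, $u\le e^{LV}\sup_\Omega u$.

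\begin{lemma}\label{nikolskii}
There is $r_1>0$ with the following property. If $n\in\bN$, $z\in\Omega$, $j\in\{0,1\}$, and $u$ is a generalized polynomial of degree at most $Mn$, then
\[
\sup_{z+r_1E_n(z)}u\lesssim_M\frac1{m_n(z)^{1+j}}\int_\Omega u\,m_n^j\,dm .
\]
\end{lemma}

\begin{proof}
Write $E=E_n(z)$.

\textbf{Step 1.} We first prove the unweighted estimate
\begin{equation}\label{unweighted}
\sup_{z+E/2}u\lesssim_M\frac1{|S_n(z)|}\int_\Omega u\,d\zeta .
\end{equation}
Let $K$ be the supremum of $u(z)/\int_\Omega u\,d\zeta$ over all generalized polynomials of degree at most $Mn$. It is finite by the submean-value property. For $y\in\Omega$ put $u^y(\zeta)=u(\frac{y+\zeta}2)$. This function has the same degree as $u$, and $\int_\Omega u^y\le4^d\int_\Omega u$. By symmetry,
\[
u^z(y)=u^y(z)\le4^dK\int_\Omega u\,d\zeta\qquad\text{for all }y\in\Omega .
\]
Therefore
\begin{equation}\label{sym}
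\sup_{z+E/2}u=\sup_{z+E}u^z\le e^M4^dK\int_\Omega u\,d\zeta .
\end{equation}

It remains to show that $K\lesssim_M|S_n(z)|^{-1}$. Choose $u$ with $u(z)=1$ and $K\int_\Omega u\le2$, and put $C_2=\log(2e^M4^d)$. If $\|v\|_{n,z}\le1/4$, then by \eqref{sym} the function $U(\tau)=C_2-\log u^z(z+\tau v)$ is nonnegative and superharmonic on $|\tau|<4$, with $U(0)=C_2$.

Every nonnegative superharmonic function on this disk satisfies $\int_0^1U(\tau)\,d\tau\lesssim U(0)$. Indeed, by the Riesz decomposition it suffices to check this for positive harmonic functions and for Green functions. For a Green function with pole in $|\tau|\le2$, the integral is uniformly bounded and $U(0)\ge\log2$. In the other cases Harnack's inequality applies.

Polar coordinates about $z$ now show that the mean of $\log u^z$ over the convex set $S_n(z,1/4)$ is bounded below in terms of $M$ and $d$. By Jensen's inequality,
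\[
|S_n(z)|\lesssim|S_n(z,1/4)|\lesssim_M\int_\Omega u^z\,d\zeta\lesssim1/K .
\]

\textbf{Step 2.} We insert the weight $W=m_n^j\delta^\alpha$. Put $W_0=m_n(z)^{1+j}/|S_n(z)|$. We have
\[
W\asymp\big(|S_n(\cdot)|^{1/2d}\big)^{2dj}H_n^{j\alpha}\,\delta^\alpha,\qquad W_0\asymp|S_n(z)|^jH_n(z)^{j\alpha}H_n(z)^\alpha .
\]
Let $t\ge1$, and consider the three concave functions $|S_n(\cdot)|^{1/2d}$, $H_n$ and $\delta$ on $S_n(z,t)$. Their suprema are at least $|S_n(z)|^{1/2d}$, $H_n(z)$ and $H_n(z)$, respectively. By \eqref{engulf} and a homothety with center $z$, they are at most $3t$ times these numbers. Take $a=1/(6\kappa)$. H\"older's inequality for three factors and \eqref{concave} give
\[
\int_{S_n(z,t)}W^{-a}\,d\zeta\lesssim t^{2d+1}|S_n(z)|\,W_0^{-a}.
\]
Let $Q$ be the polynomial of Lemma~\ref{peak}. Summing over $t=2^i$, we obtain
\[
\int_\Omega|Q|^{2d+2}W^{-a}\,d\zeta\lesssim|S_n(z)|\,W_0^{-a}.
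\]
By \eqref{BW} and Schwarz's lemma, $|Q|\ge1/2$ on $z+r_1E$ for a constant $r_1\le1/2$. Put $s=a/(1+a)$, and apply \eqref{unweighted} to the generalized polynomial
\[
u^s|Q|^{(2d+2)(1-s)}=(uW)^s\big(|Q|^{2d+2}W^{-a}\big)^{1-s}.
\]
H\"older's inequality yields
\[
\sup_{z+r_1E}u^s\lesssim_M\Big(\frac1{|S_n(z)|W_0}\int_\Omega uW\,d\zeta\Big)^s,
\]
which is the assertion.
\end{proof}

For $n=\infty$ the situation is simpler. By \eqref{norms} we have $\delta\asymp\delta(z)$ on $S_\infty(z,1/2)=z+\frac12E_\infty(z)$. So for holomorphic $f$ and $q>0$ the submean-value property gives
\begin{equation}\label{localinf}
\sup_{z+E_\infty(z)/4}|f|^q\lesssim\frac1{m_\infty(z)}\int_{S_\infty(z,1/2)}|f|^q\,dm .
\end{equation}

\begin{prop}\label{kernel}
For all $n\le\infty$ and $z\in\Omega$,
\[
k_n(z,z)\asymp\frac1{m_n(z)}\asymp\sup_{0\ne f\in X_n}\frac{|f(z)|^p}{\|f\|_p^p}.
\]
\end{prop}

\begin{proof}
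For $p=2$ the supremum equals $k_n(z,z)$. Its upper bound follows from Lemma~\ref{nikolskii} with $j=0$, or from \eqref{localinf}. Its lower bound follows from Corollary~\ref{peakN}.
\end{proof}

The case $j=1$ of Lemma~\ref{nikolskii} leads to a maximal inequality. The reproducing identity takes the place of off-diagonal estimates for $k_n$.

\begin{prop}\label{maximal}
For every sufficiently small constant $r>0$, the function $f^*(z)=\sup_{z+4rE_n(z)}|f|$ satisfies
\[
\int_\Omega(f^*)^p\,dm\lesssim\|f\|_p^p\qquad\text{for all }n\le\infty\text{ and }f\in X_n .
\]
\end{prop}

\begin{proof}
For $n=\infty$, integrate \eqref{localinf} and use Fubini's theorem. If $\zeta\in S_\infty(z,1/2)$, then $z\in S_\infty(\zeta)$ and $m_\infty(z)\asymp m_\infty(\zeta)$.

Let $n<\infty$, and put $R=k_n(\cdot,z)/k_n(z,z)$. Then $R(z)=1$ and $\|R\|_2^2\asymp m_n(z)$. Lemma~\ref{nikolskii} with $j=0$ gives $|R|\lesssim1$ on $z+r_1E_n(z)$. Hence $|R|\ge1/2$ on $z+4rE_n(z)$ if $r$ is small. Now apply Lemma~\ref{nikolskii} with $j=1$ to $u=|f|^p|R|^2$, and use Proposition~\ref{kernel}:
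\[
f^*(z)^p\lesssim\frac1{m_n(z)^2}\int_\Omega|f|^p|R|^2m_n\,dm
\asymp\int_\Omega|f(\zeta)|^p\,\frac{|k_n(\zeta,z)|^2}{k_n(\zeta,\zeta)}\,dm(\zeta).
\]
Since $\int_\Omega|k_n(\zeta,z)|^2dm(z)=k_n(\zeta,\zeta)$, integration in $z$ finishes the proof.
\end{proof}

From now on we fix such an $r\le1/16$, so small that also $|Q_{n,z}|\ge1/2$ on $z+rE_n(z)$.

\subsection{Carleson-type conditions}
For a positive Borel measure $\mu$ on $\Omega$ and $n\le\infty$, put
\[
[\mu]_n=\sup_{z\in\Omega}\frac{\mu(S_n(z,r))}{m_n(z)} .
\]

\begin{prop}\label{carleson}
(i) Let $g,G\ge0$ be Borel functions on $\Omega$ with $g(w)\le G(z)$ whenever $w\in S_n(z,r)$. Then
\begin{equation}\label{transfer}
\int g\,d\mu\lesssim[\mu]_n\int G\,dm .
\end{equation}

(ii) The least constant $B$ such that $\int|f|^pd\mu\le B\|f\|_p^p$ for all $f\in X_n$ is comparable to $[\mu]_n$.
\end{prop}

\begin{proof}
If $z\in S_n(w,r/2)$, then $w\in S_n(z,r)$ and $m_n(z)\asymp m(S_n(w,r/2))$. Hence
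\[
g(w)\lesssim\int_{\{z:\,w\in S_n(z,r)\}}\frac{G(z)}{m_n(z)}\,dm(z),
\]
and Fubini's theorem gives (i). For one direction of (ii), take $g=|f|^p$ and $G=(f^*)^p$, and use Proposition~\ref{maximal}. For the other, test with $Q_{n,z}$.
\end{proof}

For example, take $g(w)=k_n(w,w)$ and $G=Cg$ in \eqref{transfer}. This shows that every \mz\ family has $\#\Lambda_n\lesssim B\dim\cP_n$, the smallest possible order.

The next lemma says that such measures give little mass to thin boundary layers.

\begin{lemma}\label{layer}
Let $n\le n'\le\infty$, $z\in\Omega$, $t\ge1$ and $s>0$. Then $\mu(S_n(z,t))\lesssim[\mu]_{n'}t^\kappa m_n(z)$. If $E$ is the open unit ball of any norm on $\bC^d$ and $h(w)=\sup\{b>0:bE\subseteq E_{n'}(w)\}$, then
\[
\mu\big(\{w\in S_n(z,t):h(w)<s\sup\nolimits_{S_n(z)}h\}\big)\lesssim[\mu]_{n'}\,s^\eta\,t^\kappa\,m_n(z),
\]
uniformly in $E$. If $n'=\infty$ and $E=\bB_1$, so that $h=\delta$, then $\eta$ may be replaced by $1+\alpha$.
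\end{lemma}

\begin{proof}
Let $w\in S_n(z,t)\cap S_{n'}(y,r)$. By \eqref{norms} and \eqref{engulf},
\[
y\in S_{n'}(w)\subseteq S_n(w)\subseteq S:=S_n(z,3t),\qquad h(y)\le2h(w).
\]
Apply \eqref{transfer} at level $n'$ to indicator functions. The two measures in the statement are then bounded by $C[\mu]_{n'}$ times $m(S)$ and $m(S\cap\{h<2s\sup_Sh\})$, respectively. Since $h$ is concave, \eqref{concave}, \eqref{RH} and \eqref{doubling} give both estimates.

For $h=\delta$, split the last set according to the dyadic size of $\delta$. By \eqref{concave} its measure is at most $C\sum_{i\ge0}(2^{-i}s)^{1+\alpha}m(S)$.
\end{proof}

\begin{lemma}\label{dense}
The polynomials are dense in $A^p_\alpha$, and $k_n(z,z)$ increases to $k(z,z)$ locally uniformly in $\Omega$.
\end{lemma}

\begin{proof}
For $1/2\le\tau<1$ let $\mu_\tau$ be the image of $m$ under $\zeta\mapsto\tau\zeta$. If $\zeta\in\Omega$ and $\tau\zeta\in S_\infty(z,r)$, then $\delta(z)\ge\delta(\tau\zeta)/2\ge(1-\tau)r_0/2$. It follows that $\zeta\in S_\infty(z,1+2/r_0)$, and so $[\mu_\tau]_\infty\lesssim1$.

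Let $f\in A^p_\alpha$. For $1-\tau<t$, \eqref{transfer} gives
\[
\int_{\delta<t}|f(\tau\zeta)|^p\,dm(\zeta)\le\int_{\delta<2t}|f|^p\,d\mu_\tau\lesssim\int_{\delta<4t}(f^*)^p\,dm .
\]
The right side tends to $0$ with $t$. Hence $f(\tau\,\cdot)\to f$ in $A^p_\alpha$ as $\tau\to1$. Each $f(\tau\,\cdot)$ is holomorphic near the compact convex set $\overline\Omega$. By the Oka-Weil theorem it is a uniform limit of polynomials there. The statement on the kernels follows from the case $p=2$ and Dini's theorem.
\end{proof}

\section{Sampling sets and \mz\ families}

\subsection{From sampling to \mz\ inequalities}

\begin{prop}\label{net}
Let $n\le\infty$, and let $\mu$ be a measure concentrated on a Borel set $Z\subseteq\Omega$ such that $A\|f\|_p^p\le\int|f|^pd\mu\le B\|f\|_p^p$ for all $f\in X_n$. If $0<\epsilon\le c(A/B)^{1/p}$, then every $(\epsilon,n)$-net $\Gamma$ of $Z$ satisfies
\[
\frac AB\,\|f\|_p^p\lesssim\sum_{\lambda\in\Gamma}\frac{|f(\lambda)|^p}{k_n(\lambda,\lambda)}\lesssim\epsilon^{-\kappa}\|f\|_p^p\qquad\text{for all }f\in X_n .
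\]
\end{prop}

\begin{proof}
We may assume $\epsilon\le r/2$. The sets $S_n(\lambda,\epsilon/4)$, $\lambda\in\Gamma$, are disjoint. Indeed, if two of them meet, then by \eqref{norms} the norms at their centers $\lambda,\lambda'$ differ by a factor of at most $2$, and $\rho_n(\lambda,\lambda')<3\epsilon/4$. In particular $\Gamma$ is countable.

If $\lambda\in S_n(z,r)$, then $S_n(\lambda,\epsilon/4)\subseteq S_n(z)$. By Proposition~\ref{kernel} and \eqref{doubling},
\[
\sum_{\lambda\in\Gamma\cap S_n(z,r)}\frac1{k_n(\lambda,\lambda)}\lesssim\epsilon^{-\kappa}\sum_{\lambda\in\Gamma\cap S_n(z,r)}m(S_n(\lambda,\epsilon/4))\le\epsilon^{-\kappa}m_n(z).
\]
The upper estimate now follows from Proposition~\ref{carleson}(ii).

For the lower estimate, enumerate $\Gamma$. For $w\in Z$ let $\pi(w)$ be the first point of $\Gamma$ with $\rho_n(w,\pi(w))<\epsilon$. It exists by maximality. If $w\in S_n(z,r)$, then $\|\pi(w)-w\|_{n,z}\le2\epsilon\le r$, and Cauchy's estimate gives $|f(w)-f(\pi(w))|\lesssim\epsilon f^*(z)$. Since $[\mu]_n\lesssim B$, \eqref{transfer} and Proposition~\ref{maximal} yield
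\[
A\|f\|_p^p\le2^p\int|f\circ\pi|^p\,d\mu+CB\epsilon^p\|f\|_p^p .
\]
If $c$ is small, the last term is at most $\frac A2\|f\|_p^p$. Finally,
\[
\mu(\pi^{-1}(\lambda))\le\mu(S_n(\lambda,r))\lesssim Bm_n(\lambda)\asymp\frac B{k_n(\lambda,\lambda)},
\]
and the lower estimate follows.
\end{proof}

The choice $n=\infty$, $\mu=m$, $Z=\Omega$ shows that sampling sets exist.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Apply Proposition~\ref{net} to the measure with mass $1/k(\lambda,\lambda)$ at each $\lambda\in\Lambda$. This gives the first assertion. The nets are finite, as one sees by taking $f=1$, because $k_n(z,z)$ is bounded on $\Omega$.

Since $\rho_n\le\rho_{n+1}$, every $(\epsilon,n)$-net of $\Lambda$ extends to an $(\epsilon,n+1)$-net. So we can choose nets $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$. The sets $\Gamma_n\cup(\Lambda\cap\Omega_{n,1/2})$ increase, and their union is $\Lambda$ by Lemma~\ref{dense}. The added points raise the upper bound by at most $2B$, so these sets are again finite and form a \mz\ family.
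\end{proof}

\subsection{From \mz\ inequalities back to sampling}\label{sec:limit}
We say that sets $\Lambda_n$ converge weakly to $\Lambda\subseteq\Omega$ if two conditions hold. Every point of $\Lambda$ is a limit of points $\lambda_n\in\Lambda_n$, and every accumulation point in $\Omega$ of a sequence $\lambda_n\in\Lambda_n$ belongs to $\Lambda$. In the disk, the weak convergence used in \cite{GO} implies both conditions.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $(\Lambda_n)$ have bounds $A,B$, and let $n$ run through a subsequence along which $\Lambda_n\to\Lambda$. Let $\mu_n$ have mass $1/k_n(\lambda,\lambda)$ at each $\lambda\in\Lambda_n$. Then $\mu_n(\Omega)\le Bm(\Omega)$ and $[\mu_n]_n\lesssim B$.

\textbf{Step 1.} No mass escapes to the boundary. If $w\in S_n(z,r)$, then $E_n(w)\supseteq\frac12E_n(z)\supseteq\bB_{\delta(z)/2}$. By \eqref{sizes} we get $w+\bB_{\delta(z)/2}\subseteq\Omega+\bB_{5/n}$. Comparison with the supporting hyperplane nearest to $w$ shows that $\delta(z)\le2\delta(w)+10/n$. So \eqref{transfer} gives
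\begin{equation}\label{tight}
\mu_n(\{\delta<t\})\lesssim B\,m(\{\delta<2t+10/n\}).
\end{equation}
The right side tends to $0$ as $t\to0$ and $n\to\infty$.

\textbf{Step 2.} We pass to the limit. Since $k_n(z,z)\le k(z,z)$, the counting measures of the $\Lambda_n$ are uniformly bounded on compact subsets of $\Omega$. Along a further subsequence they converge vaguely. The limit is a locally finite measure with an integer mass $\nu(\lambda)\ge1$ at each $\lambda\in\Lambda$ and no mass elsewhere. By Lemma~\ref{dense} and \eqref{tight}, every polynomial $f$ satisfies
\[
\lim_n\int|f|^p\,d\mu_n=\sum_{\lambda\in\Lambda}\nu(\lambda)\frac{|f(\lambda)|^p}{k(\lambda,\lambda)} .
\]
Hence this sum lies between $A\|f\|_p^p$ and $B\|f\|_p^p$.

The upper bound extends to all $f\in A^p_\alpha$ by density and Fatou's lemma. The lower bound then extends by continuity. By Proposition~\ref{kernel} the upper bound forces $\nu(\lambda)\lesssim B$. Thus $\Lambda$ is a sampling set with bounds $cA/B$ and $B$.
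\end{proof}

If the points of $\Lambda$ are counted with their multiplicities, the proof preserves the bounds $A$ and $B$ exactly.

\section{Truncation of sampling sets}

In this section $\mu$ denotes the measure with mass $1/k(\lambda,\lambda)$ at each point of a sampling set $\Lambda$ with bounds $A,B$. By Proposition~\ref{carleson}, $[\mu]_\infty\lesssim B$. In both theorems (b) implies (c), because sampling sets exist.

\subsection{Truncation to dilates}

\begin{proof}[Proof of Theorem~\ref{dilate}]
(a) $\Rightarrow$ (b). Iterating (a) in Taylor's formula gives $|P(z+v)|\le e^{Cn|v|}\sup_\Omega|P|$ for $z\in\Omega$ and $P\in\cP_n$. This yields the known consequence $V\lesssim\dist(\cdot,\Omega)$, cf.\ \cite{BB}. Hence $E_n(z)\supseteq\bB_{c/n}$. Then $S_n(z)$ contains the point $(1-c/n)z$, and so $H_n(z)\gtrsim1/n$.

Let $\gamma\le1/2$, and let $\mu'$ be the restriction of $\mu$ to $\Omega\setminus(1-\frac\gamma n)\Omega$. On this set $\delta\le2\gamma/n$. Lemma~\ref{layer} with $h=\delta$ and $t=1$ gives $[\mu']_n\lesssim B\gamma^{1+\alpha}$. If $\gamma\le c(A/B)^{1/(1+\alpha)}$, then Proposition~\ref{carleson} shows that $\int|P|^pd\mu'\le\frac A2\|P\|_p^p$ for $P\in\cP_n$. Since $k_n(z,z)\le k(z,z)$, the lower \mz\ inequality holds with the constant $A/2$.

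For the upper inequality let $z\in(1-\frac\gamma n)\Omega$, so that $\delta(z)\ge r_0\gamma/n$. With $T=1+5/(r_0\gamma)$, convexity gives
\[
D_n\subseteq\Omega+\bB_{5/n}\subseteq z+T(\Omega-z).
\]
Hence $E_n(z)\subseteq TE_\infty(z)$. By \eqref{doubling} and Proposition~\ref{kernel}, $k_n(z,z)\gtrsim\gamma^\kappa k(z,z)$. The upper inequality follows with the constant $CB\gamma^{-\kappa}$.

(c) $\Rightarrow$ (a). Let the family have bounds $A,B$. Let $n$ be large, $P\in\cP_n$ and $z\in\Omega$. We use Lemma~\ref{nikolskii}, then the lower inequality of degree $2n$ for $PQ_{n,z}$, and then the upper one for $Q_{n,z}$:
\[
|P(z)|^pm_n(z)\lesssim\|PQ_{n,z}\|_p^p\le\frac BA\,\|Q_{n,z}\|_p^p\max_{\Lambda_{2n}}|P|^p\lesssim\frac BA\,m_n(z)\max_{\Lambda_{2n}}|P|^p .
\]
Thus $\sup_\Omega|P|\lesssim(B/A)^{1/p}\max_{\Lambda_{2n}}|P|$. Apply this to the partial derivatives of $P$. On $\Lambda_{2n}$ we have $\delta\ge r_0\gamma/(2n)$, so Cauchy's estimate bounds them there by $C\gamma^{-1}n\sup_\Omega|P|$. This proves (a) for large $n$, and hence for all $n$.
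\end{proof}

\subsection{Truncation to the bulk}

\begin{proof}[Proof of Theorem~\ref{bulk}]
(a) $\Rightarrow$ (b). The upper inequality holds with the constant $B/\theta$. For the lower one let $\mu'$ be the restriction of $\mu$ to $\Omega\setminus\Omega_{n,\theta}$. Fix $z\in\Omega$, and define $h$ as in Lemma~\ref{layer} with $E=E_n(z)$ and $n'=\infty$.

In the coordinates \eqref{coord}, the convex set $S_n(z)$ has bounded diameter, and by (a) its volume is bounded below. It therefore contains a translate of $cE$. Hence $\sup_{S_n(z)}h\gtrsim1$.

For $w\in S_n(z,r)$ we have $E_n(w)\supseteq E_\infty(w)\supseteq\frac12h(w)E_n(w)$. By \eqref{doubling} and Proposition~\ref{kernel},
\[
\frac{k_n(w,w)}{k(w,w)}\asymp\frac{m_\infty(w)}{m_n(w)}\gtrsim h(w)^\kappa .
\]
So $h\lesssim\theta^{1/\kappa}$ on $S_n(z,r)\setminus\Omega_{n,\theta}$, and Lemma~\ref{layer} gives $[\mu']_n\lesssim B\theta^{\eta/\kappa}$. For small $\theta$ we obtain the lower bound $A/2$ as in the previous proof.

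(c) $\Rightarrow$ (a). In this part the constants may depend on $\theta$ and on the bounds of the family. By \eqref{sizes} it suffices to consider large $n$.

\textbf{Step 1.} The inequality in (a) holds at every $\lambda\in\Omega_{n,\theta}$. At such a point $m_\infty(\lambda)\gtrsim m_n(\lambda)$, and so $|E_\infty(\lambda)|\gtrsim|S_n(\lambda)|$ by \eqref{RH}. If $\lambda+v\in S_n(\lambda)$, then $S_n(\lambda)$ contains the sets $\lambda+sv+\frac12E_\infty(\lambda)$ for $0\le s\le\frac12$. At least $\frac12\|v\|_{\infty,\lambda}$ of them are pairwise disjoint. Hence $\|v\|_{\infty,\lambda}\lesssim1$. By convexity it follows that
\[
\|\zeta-\lambda\|_{\infty,\lambda}\lesssim1+\|\zeta-\lambda\|_{n,\lambda}\qquad(\zeta\in\Omega).
\]
Let $\ell$ be a complex linear functional with $|\ell|\le\|\cdot\|_{\infty,\lambda}$. The polynomial $\ell(\zeta-\lambda)Q_{n,\lambda}(\zeta)$ is bounded by a constant on $\Omega$, and by \eqref{BW} also on $D_n$. So $|\ell|\lesssim1$ on $rE_n(\lambda)$. This means that $E_n(\lambda)\subseteq CE_\infty(\lambda)$, and therefore $|E_n(\lambda)|\lesssim|S_n(\lambda)|$.

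\textbf{Step 2.} Let $z\in\Omega$ be arbitrary, and let $\mu_n$ be as in Section~\ref{sec:limit}. The lower \mz\ inequality gives $\int|Q_{n,z}|^pd\mu_n\gtrsim m_n(z)$. By Corollary~\ref{peakN} and the first estimate of Lemma~\ref{layer}, the complement of $S_n(z,t)$ contributes at most $Ct^{\kappa-Np}m_n(z)$ to this integral. Thus $\mu_n(S_n(z,t))\gtrsim m_n(z)$ for a constant $t\ge1$.

Now apply the second estimate of Lemma~\ref{layer} with $n'=n$, $E=E_n(z)$ and a small constant $s$. Since $h(z)=1$, we find $\lambda\in\Lambda_n\cap S_n(z,t)$ with $E_n(\lambda)\supseteq sE_n(z)$. By Step~1 and \eqref{engulf},
\[
|E_n(z)|\lesssim|E_n(\lambda)|\lesssim|S_n(\lambda)|\le|S_n(z,3t)|\lesssim|S_n(z)| .\qedhere
\]
\end{proof}

If $d=1$, then $E_n(z)$ is a disk of some radius $t\le3$, and $S_n(z)\supseteq z+\frac t3(\Omega-z)$. So condition (a) of Theorem~\ref{bulk} holds for all planar convex domains. By the product formula it passes to Cartesian products. It also holds under Bernstein's inequality, because the proof of Theorem~\ref{dilate} produces a \mz\ family in the bulk. It does not hold in general.

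\vspace{3mm}
\noindent\textbf{Example.} Consider the polytope
\[
\Omega=\{(z_1,z_2)\in\bC^2:\ |\Re z_1|<1,\ \ |\Im z_1|+|\Im z_2|<\Re z_2<1\}.
\]
A translation and a dilation bring it into the position of Section~\ref{sec:basic}, and affect only the constants.

Put $\psi(z)=\Re\big((-z_2)^{2/3}\big)$ if $|\arg(-z_2)|<3\pi/4$, and $\psi(z)=0$ otherwise. This function is plurisubharmonic and vanishes on $\overline\Omega$. By Lemma~\ref{green}(ii), $\psi\lesssim V$ on $D_1$.

Let $n\ge2$, $a=(0,n^{-2})$ and $v\in E_n(a)$. Evaluate $\psi$ at $a+\tau v$, where $|\tau|=1$ and $\tau v_2=-|v_2|$. This gives $|v_2|\lesssim n^{-3/2}$. By the definition of $\Omega$,
\[
|\Im z_1|\lesssim n^{-3/2}\qquad\text{on }S_n(a).
\]
On the other hand, $\overline\Omega$ contains the segment $a+[-1,1]\times\{0\}$. As in \eqref{segment}, we get $V(a+(\tau,0))\le V_{[-1,1]}(\tau)\le|\tau|$. So $(is,0)\in E_n(a)$ for $0\le s<1/n$. It follows that $2E_n(a)$ contains at least $c\sqrt n$ disjoint translates of $S_n(a)$, and
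\[
|S_n(a)|\lesssim n^{-1/2}|E_n(a)| .
\]
By Theorem~\ref{bulk}, every \mz\ family on this polytope satisfies
\[
\liminf_{n\to\infty}\ \min_{\lambda\in\Lambda_n}\frac{k_n(\lambda,\lambda)}{k(\lambda,\lambda)}=0 ,
\]
for all $p$ and $\alpha$. Nevertheless, by Theorem~\ref{main}, every sampling set is the increasing union of such a family.

\end{document}
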